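\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spf}{\operatorname{Spf}}
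\newcommand{\Tst}{T_{\mathrm{st}}}

\title{Maximal torsion crystals on semi-stable formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigskip\noindent\hrulefill\bigskip

Throughout, $K$ is a complete discretely valued field of characteristic $0$, with perfect residue field $k$ of characteristic $p$ and absolute ramification index $e$, and $r\geq 0$ is an integer. For $r\leq p-2$, a functor $\Tst$ attaches an $\F_p$-representation of the Galois group of $K$ to every Breuil module killed by $p$. It is fully faithful when $er<p-1$ \cite{Ca06}, but not in general. Caruso \cite[Th\'eor\`emes 2.3.3 and 2.4.1]{Ca} proved that it is always an additive autodual \emph{pylonet}, so that each representation in its image comes from a greatest module. He also proved that these maximal modules form an abelian category on which $\Tst$ is exact and fully faithful.

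We determine what becomes of this theorem in families. Replace $\Spf\OO_K$ by a semi-stable formal scheme $X$ of relative dimension $d$, and representations by local systems on the generic fibre. Our first result (Theorem \ref{th:main}) is that the whole statement holds for \emph{reflexive} torsion log prismatic $F$-crystals of height at most $r$. There is no condition on $d$, $p$, $e$ or $r$, and the objects may be killed by any power of $p$. For $r\leq p-2$, the objects killed by $p$ are described on each chart by Breuil modules with $d+1$ monodromy operators (Theorem \ref{th:breuil}). Taking $X=\Spf\OO_K$ gives back Caruso's theorem.

Classical Breuil modules are locally free, and one would like to keep this property in families. Our second result (Theorem \ref{th:range}) says exactly when one can: Caruso's theorem holds for locally free objects, on $X$ and on everything \'etale over $X$, if and only if
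\begin{equation}\tag{$*$}\label{star}
d\leq 1,\qquad\text{or}\qquad er<p-1,\qquad\text{or}\qquad er=p-1\text{ and }X\text{ has no triple point.}
\end{equation}
Here a triple point is a point lying on at least three branches of the special fibre. In every other case we construct an $\F_p$-local system which has locally free models, but no greatest one.

\medskip

Maximal models originate in Raynaud's work on finite flat group schemes \cite{Ra}. Over $\OO_K$, they were constructed for torsion Kisin modules by Caruso and Liu \cite{CL} and for torsion $(\varphi,\hat G)$-modules of any height by Ozeki \cite{Oz}. Min \cite{Mi} uses maximal prismatic models to study deformation rings. Over a base of positive dimension, full faithfulness is due to Faltings \cite{Fa} for $X$ smooth, $e=1$ and $r\leq p-2$. Diaz-Wahl \cite{DW} classifies semi-stable $\Z_p$-local systems by Breuil modules when $er<p-1$. He announces full faithfulness on torsion objects under the same bound, as well as a comparison between torsion Breuil modules and crystals for $r\leq p-2$, which overlaps with our Section \ref{sec:breuil}. Apart from consequences of \cite{Ra} for $r=1$, we know of no earlier theorem of this kind for torsion objects with $d>0$ and $er\geq p-1$.

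\medskip

Section \ref{sec:setup} introduces the categories. Section \ref{sec:max} constructs the maximal objects. The strategy is that of \cite{Ra,CL}, and the flatness of the Breuil--Kisin cover replaces the analysis of the monodromy operator made in \cite{Ca}. Section \ref{sec:breuil} translates the result into Breuil modules. Section \ref{sec:free} establishes the criterion \eqref{star}. Its positive half is a length count in the manner of Vasiu and Zink \cite{VZ}, and its negative half consists of two explicit examples. The last section shows that the essential image can be recognized near the generic points of $X$, and adds coefficients and arbitrary descent data.

\section{Pylonets and torsion crystals}\label{sec:setup}

\subsection{Pylonets}

Let $T:\mathcal C\to\mathcal A$ be a contravariant additive functor from an additive category to an abelian one. Its \emph{fibre} over an object $L$ is the category of objects $C$ equipped with an isomorphism $T(C)\simeq L$. Following \cite[\S1]{Ca}, we call $T$ an \emph{additive pylonet} if:
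\begin{itemize}
\item $T$ is faithful;
\item $\mathcal C$ has cokernels, and $T$ turns them into kernels;
\item any two objects of a fibre have a coproduct in that fibre;
\item every ascending chain in a fibre is stationary.
\end{itemize}
It is \emph{autodual} if both categories carry dualities compatible with $T$. Every non-empty fibre of a pylonet has a final object, and these objects are called \emph{maximal}. The other formal consequences of the axioms are listed in \cite[Th\'eor\`eme 1.6.1]{Ca}.

\subsection{Brief review of Breuil--Kisin log prisms}

Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E=E(u)$ over $W=W(k)$. A \emph{chart} is an affine formal scheme $\Spf R$ with an \'etale map to the formal spectrum of
\[
\OO_K\langle x_0,\dots,x_{d'},x_{d'+1}^{\pm1},\dots,x_d^{\pm1}\rangle/(x_0\cdots x_{d'}-\pi).
\]
The number of branches through a point is the number of $x_i$ vanishing there. We let $X$ be a quasi-compact separated $p$-adic formal scheme over $\OO_K$ that has an \'etale covering by charts. It carries its canonical log structure, and $X_\eta$ denotes its generic fibre. Formal schemes \'etale over $X$ are also taken quasi-compact and separated.

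The Breuil--Kisin prism $\fS$ of a chart is the $(p,u)$-completely \'etale lift of $R$ over $W[x_0,\dots,x_d]$, where $u=x_0\cdots x_{d'}$. Thus $\fS/E=R$, and the Frobenius is given by $\phi(x_i)=x_i^p$. For general $X$, we choose an \emph{atlas}, that is, a finite covering by charts, and let $\fS$ be the product of their prisms. We put
\[
A=\fS/p,\qquad \xi=u^e=E \bmod p .
\]
The rings $\fS$ and $A$ are regular and noetherian. Let $\fS^{(1)}$ and $\fS^{(2)}$ be the double and triple self-products of $\fS$ in the strict absolute log prismatic site of $X$. Let $p_1,p_2:\fS\to\fS^{(1)}$ be the projections. We view $\fS^{(1)}$ as an $\fS$-algebra through $p_1$, and write $a'=p_2(a)$. We use two known facts.

\begin{itemize}
\item[(P1)] \cite[Lemmas 2.7--2.9]{DLMS} The map $\phi:\fS\to\fS$ is faithfully flat. The product of $\fS$ with any object of the site exists, and is $(p,E)$-completely faithfully flat over that object. As $\fS$ is noetherian, its projections to $\fS^{(1)}$ and $\fS^{(2)}$ are therefore faithfully flat in the ordinary sense.
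\item[(P2)] \cite[\S3]{MW} Suppose that $X$ is a single chart. Then $p_1\equiv p_2\pmod E$, and $x_i=x_i'(1+EZ_i)$ for elements $Z_0,\dots,Z_d$ of $\fS^{(1)}$. The ring $\fS^{(1)}/E$ is the $p$-completed divided power polynomial algebra over $R$ in the $Z_i$. The same holds for $\fS^{(2)}$, with two sets of variables.
\end{itemize}

In the situation of (P2), put $B=\fS^{(1)}/p$ and let $J$ be the kernel of the diagonal $B\to A$. The image of $J$ in $B/\xi$ has divided powers, so $p$-th powers vanish on it. Since $J\cap\xi B=\xi J$, we get
\begin{equation}\label{eq:J}
\phi(J)\subset\xi J,\qquad a'-a\in\xi J\quad(a\in A).
\end{equation}
The analogous statements hold in $\fS^{(2)}/p$.

A \emph{stratification} on an $\fS$-module $M$ is a $p_2$-semi-linear map $\eps:M\to\fS^{(1)}\otimes_\fS M$ which is the identity along the diagonal and satisfies the cocycle condition over $\fS^{(2)}$. Its linearization is automatically bijective. By (P1), a submodule $M'$ with $\eps(M')\subset\fS^{(1)}\otimes M'$ inherits a stratification, and so do kernels and cokernels of morphisms.

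\subsection{The categories of modules}

An \emph{\'etale crystal} is a finitely generated $\fS[1/u]$-module $\cM$ killed by a power of $p$, with a semi-linear map $\phi$ inducing an isomorphism $\phi^*\cM\simeq\cM$, and with a stratification commuting with $\phi$. By (P1), \'etale crystals form an abelian category.

Each $p^i\cM/p^{i+1}\cM$ is isomorphic to its Frobenius pull-back. Its Fitting ideals $I$ therefore satisfy $I=I^{[p]}\subset I^2$, and it is projective over $A[1/u]$. In particular, $\cM$ has projective dimension at most $1$ over $\fS[1/u]$.

Let $\Loc(X_\eta)$ be the category of \'etale local systems of finite abelian $p$-groups.

\begin{prop}\label{prop:etale}
The dual of the \'etale realization is an anti-equivalence $T$ from \'etale crystals to $\Loc(X_\eta)$.
\end{prop}

\begin{proof}
This is the torsion form of \cite[Theorem 3.14]{DLMS}, and we recall the argument. Let $\fS^{(j)}_{\rm perf}$ be the completed perfection of $\fS^{(j)}$, where $\fS^{(0)}=\fS$. Let $Y_j$ be the generic fibre of $\Spf(\fS^{(j)}_{\rm perf}/E)$. By Katz's correspondence, its invariance under completed perfection, and tilting \cite[\S3]{BS}, finite local systems of $\Z/p^n$-modules on $Y_j$ are equivalent to \'etale $\phi$-modules over $\fS^{(j)}[1/u]/p^n$ whose $p$-adic graded pieces are finite projective modulo $p$.

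A perfect prism over a chart has a unique structure of strict log prism \cite[\S2]{MW}. Hence $Y_\bullet$ is the \v Cech nerve of the $v$-cover $Y_0\to X_\eta$. We conclude by $v$-descent of finite local systems.
\end{proof}

For an $\fS$-submodule $\fM\subset\cM$, flatness of $\phi$ identifies $\phi^*\fM$ with the submodule of $\cM$ generated by $\phi(\fM)$.

\begin{deftn}
A \emph{lattice} in $\cM$ is a finitely generated $\fS$-submodule $\fM$, stable under $\eps$, such that
\[
\fM[1/u]=\cM\qquad\text{and}\qquad E^r\fM\subset\phi^*\fM\subset\fM .
\]
The lattices in all \'etale crystals form a category $\Mod^r(X)$, whose morphisms are the linear maps commuting with $\phi$ and $\eps$. We put $T(\fM)=T(\fM[1/u])$, and call $\fM$ a \emph{model} of this local system.
\end{deftn}

Equivalently, an object is a finitely generated stratified $\phi$-module, killed by a power of $p$ and without $E$-torsion, whose linearized Frobenius is injective with cokernel killed by $E^r$. By (P1) and faithfully flat descent modulo powers of $(p,E)$, this category depends neither on the atlas nor on $\pi$.

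An object is \emph{Cohen--Macaulay} if it has projective dimension at most $1$ over $\fS$. These objects form a full subcategory $\CM^r(X)$. For an object killed by $p$, the condition means that it is \emph{locally free} over $A$, by the Auslander--Buchsbaum formula. It is automatic when $d=0$.

\section{Maximal objects in arbitrary dimension}\label{sec:max}

In this section $X$, $p$, $e$ and $r$ are arbitrary.

\subsection{Operations on lattices}

\begin{lemma}\label{lem:op}
The sum of two lattices in $\cM$ is a lattice. If $\fM$ is a lattice in $\cM$ and $\cM'\subset\cM$ is an \'etale subcrystal, then $\fM\cap\cM'$ is a lattice in $\cM'$, and the image of $\fM$ is a lattice in $\cM/\cM'$. If $f:\cM_1\to\cM_2$ is a morphism and $\fM_i$ is a lattice in $\cM_i$, then $f(\fM_1)+\fM_2$ is a lattice in $\cM_2$.
\end{lemma}

\begin{proof}
Finite generation holds because $\fS$ is noetherian. Inverting $u$, and pulling back along the flat maps $\phi$ and $p_1$, commute with sums, finite intersections and images. So the other conditions are preserved.
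\end{proof}

\begin{prop}\label{prop:bound}
Let $\fM$ and $\fM'$ be lattices in an \'etale crystal $\cM$ killed by $p^n$, and put $\kappa=e(r+n-1)$. Then $u^a\fM'\subset\fM$ for some integer $a\leq 1+\kappa/(p-1)$. Consequently, $\cM$ has a greatest lattice $\Max(\fM)$.
\end{prop}

\begin{proof}
We have $u^\kappa\in(E^r,p^n)$, so $u^\kappa\fM\subset\phi^*\fM$. Let $a\geq0$ be minimal with $u^a\fM'\subset\fM$. If $a\geq1$ and $p(a-1)\geq a+\kappa$, then
\[
\phi^*(u^{a-1}\fM')=u^{p(a-1)}\phi^*\fM'\subset u^{a+\kappa}\fM'\subset u^\kappa\fM\subset\phi^*\fM .
\]
Faithful flatness of $\phi$ gives $u^{a-1}\fM'\subset\fM$, a contradiction. Hence $(p-1)(a-1)\leq\kappa$.

All lattices therefore lie in one noetherian module, so one of them is maximal for inclusion. It contains all the others, by Lemma \ref{lem:op}.
\end{proof}

\subsection{Duality}

For a module $\fM$ killed by a power of $p$, put
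\[
\fM^\vee=\Hom_\fS(\fM,\fS[1/p]/\fS)=\Ext^1_\fS(\fM,\fS).
\]
Define $\cM^\vee$ in the same way over $\fS[1/u]$. On finitely generated modules these operations commute with flat base change. Thus $\cM^\vee$ is an \'etale crystal. If $\fM$ is a lattice in $\cM$, then $\fM^\vee$ is a finitely generated stratified submodule spanning $\cM^\vee$. Dualizing $\phi^*\fM\subset\fM\subset E^{-r}\phi^*\fM$ gives
\[
E^r\phi^*\fM^\vee\subset\fM^\vee\subset\phi^*\fM^\vee .
\]
The Breuil--Kisin twist $\fS\{-r\}$ is an invertible stratified $\phi$-module whose Frobenius generates $E^r\fS\{-r\}$ and whose \'etale realization is $\Z_p(-r)$ \cite[\S4]{BS}. It follows that $\fM^\star=\fM^\vee\otimes\fS\{-r\}$ lies in $\Mod^r(X)$, and that
\begin{equation}\label{eq:dual}
T(\fM^\star)=T(\fM)^\vee(r).
\end{equation}

A module killed by a power of $p$ and of projective dimension at most $1$ equals its bidual, as one sees by dualizing a projective resolution twice. In particular $\cM=\cM^{\vee\vee}$, so $\fM^{\star\star}=\fM^{\vee\vee}$ is a lattice in $\cM$ containing $\fM$. We call $\fM$ \emph{reflexive} if the two are equal, and write $\Refl^r(X)$ for the full subcategory of reflexive objects. It contains $\CM^r(X)$.

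Every dual is reflexive. Indeed, $\fM^\vee\to\fM^{\vee\vee\vee}$ is split injective, its cokernel is killed by a power of $u$, and its target has no $u$-torsion.

\subsection{The pylonet structure and full faithfulness}

\begin{theo}\label{th:main}
Let $X$ be a semi-stable formal scheme over $\OO_K$, and let $r\geq0$.
\begin{enumerate}
\item The functor $T:\Mod^r(X)\to\Loc(X_\eta)$ is an additive pylonet. Its restriction to $\Refl^r(X)$ is an additive autodual pylonet, with the same maximal objects.
\item The full subcategory $\Max^r(X)$ of maximal objects is abelian, and $T$ is exact and fully faithful on it.
\item The essential image of $\Max^r(X)$ equals that of $\Mod^r(X)$. It is stable under finite direct sums, subobjects, quotients and $\LL\mapsto\LL^\vee(r)$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{prop:etale}, it suffices to study the functor $\fM\mapsto\fM[1/u]$. It is faithful, and its fibres are the ordered sets of lattices. Coproducts in a fibre are sums, and ascending chains are stationary by Proposition \ref{prop:bound}. The cokernel of $f:\fM_1\to\fM_2$ is the image of $\fM_2$ in the cokernel of $f[1/u]$. So $T$ is a pylonet on $\Mod^r(X)$.

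A morphism from $\fM$ to a reflexive object extends uniquely to $\fM^{\vee\vee}$. Hence the biduals of the above sums and cokernels have the required universal properties in $\Refl^r(X)$. Autoduality is \eqref{eq:dual}. A greatest lattice contains its bidual, so it is reflexive. This proves (1).

Let $\fM_1,\fM_2$ be maximal, and let $f:\fM_1[1/u]\to\fM_2[1/u]$ be a morphism. By Lemma \ref{lem:op}, $f(\fM_1)+\fM_2$ is a lattice. So $f(\fM_1)\subset\fM_2$, which is full faithfulness. Assertion (3) follows from Proposition \ref{prop:bound}, Lemma \ref{lem:op} and \eqref{eq:dual}. Thus $T$ is an anti-equivalence from $\Max^r(X)$ to a full subcategory of $\Loc(X_\eta)$ stable under direct sums and subquotients. This proves (2).
\end{proof}

\section{An explicit description: Breuil modules}\label{sec:breuil}

In this section $r\leq p-2$, $X=\Spf R$ is a connected chart, and all objects are killed by $p$. We describe them by data modulo $\xi^p$.

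\subsection{Definitions}

Put $\tilde S=A/\xi^p$. Let $c\in A$ be the class of $\delta(E)=(\phi(E)-E^p)/p$. If $E=u^e+pG(u)$, then $c$ is the class of $G^p$. So $c$ is a unit and a $p$-th power, and its image in $\tilde S$ is that of Breuil's element $\phi(E)/p$. Let $N_i$ be the derivation $-x_i\,\partial/\partial x_i$ of $A$. It kills $c$, and $N_i(\xi)\in\Z\xi$.

\begin{deftn}\label{def:breuil}
A \emph{Breuil module} consists of:
\begin{enumerate}
\item a finitely generated $\tilde S$-module $M$, flat over $\F_p[\xi]/\xi^p$;
\item a submodule $\Fil^rM$ containing $\xi^rM$;
\item a semi-linear map $\phi_r:\Fil^rM\to M$ inducing an isomorphism $\phi^*(\Fil^rM/\xi\Fil^rM)\simeq M$;
\item commuting additive operators $N_0,\dots,N_d$ on $M$, satisfying the Leibniz rule over the derivations $N_i$, such that $\xi N_i(\Fil^rM)\subset\Fil^rM$ and $\phi_r\circ\xi N_i=cN_i\circ\phi_r$.
\end{enumerate}
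\end{deftn}

For $R=\OO_K$ we have $\tilde S=k[u]/u^{ep}$. Condition 1 then says that $M$ is free. By comparing lengths, condition 3 says that $\phi_r(\Fil^rM)$ generates $M$. So we obtain the category $\Mod^{\phi,N}_{/\tilde S}$ of \cite{Ca}.

\subsubsection*{The Galois representation}

Let $\bar R$ be the normalization of $R$ in the maximal connected ind-finite \'etale extension of $R[1/p]$, and let $G_R$ be the Galois group. Let $\bar R^\flat$ be the tilt of the $p$-adic completion of $\bar R$. Compatible systems of roots $x_i^\flat$ define a map $\iota:A\to\bar R^\flat$. Put $\hat A_0=\bar R^\flat/\xi^p$, with $\Fil^r\hat A_0=\xi^r\hat A_0$ and $\phi_r(\xi^ry)=c^ry^p$.

Below, $\log$ denotes the logarithm truncated in degrees $<p$, and $\alpha$ is a multi-index. For $g\in G_R$, put $\lambda_i(g)=\log(gx_i^\flat/x_i^\flat)\in\xi\hat A_0$. We define
\begin{equation}\label{eq:Tst}
\Tst(M)=\Hom_{\tilde S,\Fil^r,\phi_r}(M,\hat A_0),\qquad
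(gf)(m)=\sum_{|\alpha|<p}\frac{\lambda(g)^\alpha}{\alpha!}\,g\big(f(N^\alpha m)\big).
\end{equation}
The proof of Theorem \ref{th:breuil} will show that this is an action. For $R=\OO_K$, it is the functor of \cite{Ca}, by Lemme 2.1.1 there and the inversion formula in its proof.

\subsection{Without the monodromy operators}

The following two lemmas extend a classical equivalence of Breuil \cite[Th\'eor\`eme 4.1.1]{Br} to modules that need not be projective. For projective modules over a base, compare \cite{Ki,DW}. By a \emph{Kisin module} we mean an object of $\Mod^r(X)$ killed by $p$, with the stratification omitted from the definition.

More generally, let $C$ be an $A$-algebra. Let $\fM'$ be a $\xi$-adically complete $C$-module without $\xi$-torsion, with a Frobenius-semi-linear map $\phi$. Let $\fN'$ be the $C$-span of $\phi(\fM')$, and assume that $\xi^r\fM'\subset\fN'$. We set
\[
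M(\fM')=\fN'/\xi^p\fN',\qquad \Fil^r=\xi^r\fM'/\xi^p\fN',\qquad\phi_r(\xi^rm)=c^r\phi(m).
\]
Multiplication by $\xi^r$ identifies $\fM'/\xi\fM'$ with $\Fil^r/\xi\Fil^r$. For example, $M(\bar R^\flat)=\hat A_0$. If $\fM$ is a Kisin module, then $M(\fM)=\phi^*\fM/\xi^p$ satisfies conditions 1--3 of Definition \ref{def:breuil}.

\begin{lemma}\label{lem:approx}
Let $\fM$ be a Kisin module and let $\fM'$ be as above. Then the map
\[
\Hom_{A,\phi}(\fM,\fM')\longrightarrow\Hom_{\tilde S,\Fil^r,\phi_r}(M(\fM),M(\fM'))
\]
is bijective.
\end{lemma}

\begin{proof}
For a linear map $h:\fM\to\fM'/\xi^a$, let $h^\phi:\phi^*\fM\to\fN'/\xi^{pa}$ be the linear map $\phi(m)\mapsto\phi(h(m))$. Consider the condition
\begin{equation}\tag{$C_a$}
h^\phi(\xi^rm)\equiv\xi^rh(m)\pmod{\xi^{r+a}\fM'}\qquad(m\in\fM).
\end{equation}
A morphism $f$ on the right induces a map $h_1:\fM\to\fM'/\xi$ through $\Fil^r/\xi\Fil^r$. Compatibility with $\phi_r$ says that $f=h_1^\phi$, so $h_1$ satisfies $(C_1)$.

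Suppose that $h_a$ satisfies $(C_a)$. Since $pa\geq r+a+1$, the formula $h_{a+1}(m)=\xi^{-r}h_a^\phi(\xi^rm)$ defines a lift of $h_a$ modulo $\xi^{a+1}$. It is the only lift satisfying $(C_{a+1})$. In the limit we obtain a unique lift $h$ of $h_1$ with $h^\phi(\xi^rm)=\xi^rh(m)$ for all $m$. This identity holds if $h$ commutes with $\phi$. Conversely, applying it to $m\in\phi(\fM)$ shows that $h$ commutes with $\phi$.
\end{proof}

\begin{lemma}\label{lem:surj}
Every triple $(M,\Fil^rM,\phi_r)$ satisfying conditions 1--3 comes from a Kisin module.
\end{lemma}

\begin{proof}
Put $\fM_1=\Fil^rM/\xi\Fil^rM$, and identify $\phi^*\fM_1$ with $M$ through $c^{-r}\phi_r$. Inductively, let $F_a\subset\phi^*\fM_a$ be the preimage of $\Fil^rM$, and put $\fM_{a+1}=F_a/\xi^{a+1}F_a$.

We have $\fM_{a+1}/\xi^a=\fM_a$. This is clear for $a=1$. For $a\geq2$ we have $p(a-1)\geq a+r$, so the kernel $\xi^{p(a-1)}\phi^*\fM_a$ of the surjection $F_a\to F_{a-1}$ lies in $\xi^aF_a$.

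Thus $\fM=\varprojlim\fM_a$ is finitely generated over $A$, and $\fM/\xi^a=\fM_a$. Let $F\subset\phi^*\fM$ be the preimage of $\Fil^rM$. The same estimate gives $F/\xi^{a+1}F=\fM_{a+1}$ for all $a$, hence an isomorphism $V:\fM\to F$.

Let $\fT$ be the $\xi$-power torsion of $\fM$. That of $\phi^*\fM$ is $\phi^*\fT$, so $\xi^r\phi^*\fT\subset V(\fT)$. If $\xi^a\fT=0$ with $a\geq2$, then $\phi^*(\xi^{a-1}\fT)=\xi^{p(a-1)}\phi^*\fT=0$, and so $\xi^{a-1}\fT=0$. Hence $\xi\fT=0$ and $\xi^{r+1}\phi^*\fT=0$. The exact sequence
\[
0\to\phi^*\fT\to M\to\phi^*(\fM/\fT)/\xi^p\to0
\]
shows that $\phi^*\fT$ is flat over $\F_p[\xi]/\xi^p$. As it is killed by $\xi^{p-1}$, it vanishes, and $\fT=0$. Finally, $V^{-1}\circ\xi^r:\phi^*\fM\to\fM$ makes $\fM$ a Kisin module with $M(\fM)=M$.
\end{proof}

\subsection{Monodromy operators and stratifications}

\begin{theo}\label{th:breuil}
The functor $\fM\mapsto M(\fM)$ extends to an equivalence between the objects of $\Mod^r(X)$ killed by $p$ and Breuil modules. The module $\fM$ is locally free over $A$ if and only if $M(\fM)$ is locally free over $\tilde S$. There is a functorial $G_R$-equivariant isomorphism $T(\fM)\simeq\Tst(M(\fM))$.
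\end{theo}

\begin{proof}
Let $\fM$ be a Kisin module and put $M=M(\fM)$. The element $\xi$ lies in the Jacobson radical and is regular on $\phi^*\fM$. So $M$ is projective if and only if $\phi^*\fM$ is, and by (P1) this holds if and only if $\fM$ is projective. In view of the two lemmas, it remains to match stratifications with operators $N_i$ and to compare the Galois actions.

\smallskip
\emph{Two formulas in $B/\xi^p$.} Put $\ell_i=\log(1+\xi Z_i)$. Then
\begin{equation}\label{eq:two}
\phi(Z_i)=c^{-1}\ell_i,\qquad a'=\sum_{|\alpha|<p}\frac{\ell^\alpha}{\alpha!}N^\alpha(a)\quad(a\in A).
\end{equation}
For the first, start from $\phi(E)\phi(Z_i)=(1+EZ_i)^p-1$ in $\fS^{(1)}$. Subtracting $E^pZ_i^p$ and dividing by $p$ gives
\[
\delta(E)\phi(Z_i)+E^p\delta(Z_i)=\sum_{j=1}^{p-1}\frac1p\binom pj(EZ_i)^j ,
\]
which we reduce modulo $(p,E^p)$. In the second formula, both sides are $k$-algebra maps that agree on the $x_i$ and modulo $\xi$. They coincide by \'etaleness.

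\smallskip
\emph{Reduction of stratifications.} The module $B\otimes_A\fM$ has no $\xi$-torsion and is finitely presented over $B$, so it is complete. Apply Lemma \ref{lem:approx} to it, with $B$ an $A$-algebra through $p_2$. Using $p_2$ instead of $p_1$ changes neither $\Fil^r$ nor $\phi_r$, because $\xi'/\xi\equiv1\pmod\xi$ and $c'\equiv c\pmod{\xi^p}$. Apply the lemma also over $A$ and over $\fS^{(2)}/p$. We find that $\phi$-equivariant stratifications $\eps$ of $\fM$ correspond bijectively to stratifications $\tau:M\to B\otimes M$ compatible with $\Fil^r$ and $\phi_r$.

\smallskip
\emph{From the $N_i$ to $\tau$.} Given operators as in condition 4, set
\begin{equation}\label{eq:tau}
\tau(m)=\sum_{|\alpha|<p}\frac{\ell^\alpha}{\alpha!}\otimes N^\alpha m .
\end{equation}
This map is $p_2$-semi-linear by \eqref{eq:two} and the Leibniz rule. It is a stratification because the truncated logarithm is additive modulo $\xi^p$.

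The operator $\xi^{|\alpha|}N^\alpha$ is a product of operators $\xi(N_i+j)$ with $j\in\Z$. So it preserves $\Fil^rM$, and acts on it as $(\xi N)^\alpha$ modulo $\xi\Fil^rM$. Thus $\tau$ respects $\Fil^r$, and for $m\in\Fil^rM$ we get
\[
\phi_r(\tau m)=\sum_\alpha\frac{\phi(Z)^\alpha}{\alpha!}\otimes\phi_r\big((\xi N)^\alpha m\big)
=\sum_\alpha\frac{(c^{-1}\ell)^\alpha}{\alpha!}\otimes(cN)^\alpha\phi_r(m)=\tau(\phi_rm).
\]

\smallskip
\emph{From $\eps$ to the $N_i$.} By (P2), the reduction of $\eps$ modulo $\xi$ has the form $\sum_\alpha Z^{[\alpha]}\otimes\theta_\alpha$, where the $\theta_\alpha$ are linear endomorphisms of $\fM/\xi$. Since $\xi'/\xi\equiv1\pmod\xi$, the composition law modulo $\xi$ is addition of the divided power variables. The cocycle condition therefore gives $\theta_\alpha=\theta^\alpha$, for commuting endomorphisms $\theta_0,\dots,\theta_d$.

Put $\fN=\phi^*\fM$. By \eqref{eq:J}, $\eps$ is the identity on $\fN/\xi\fN$, hence on every $\xi^j\fN/\xi^{j+1}\fN$. Filter $\fM/\xi$ by the images of $\fM\cap\xi^{-j}\fN$ for $-1\leq j\leq r$. By flatness of $B$, each $\theta_i$ lowers this filtration. So $\theta^\alpha=0$ for $|\alpha|>r$, and in particular for $|\alpha|\geq p$.

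Define commuting operators on $M=\phi^*(\fM/\xi)$ by
\[
N_i(a\phi(m))=N_i(a)\phi(m)+c^{-1}a\,\phi(\theta_im).
\]
By \eqref{eq:two} and $\eps\phi=\phi\eps$, formula \eqref{eq:tau} holds on $\phi(\fM)$. By semi-linearity it holds on $M$.

By (P1) and (P2), $B/\xi^p$ is free over $\tilde S$, with a basis containing the $Z^\alpha$ for $|\alpha|<p$. The coefficient of $Z_i$ in \eqref{eq:tau} is $\xi N_im$. Hence $\xi N_i$ preserves $\Fil^rM$, and it induces $\theta_i$ on $\Fil^rM/\xi\Fil^rM=\fM/\xi$. Applying $\phi_r$ gives $\phi_r\circ\xi N_i=cN_i\circ\phi_r$.

A morphism commuting with the $N_i$ commutes with $\tau$. Conversely, one that commutes with $\tau$ commutes with $\xi N_i$. It then commutes with $N_i$ on $\phi_r(\Fil^rM)$, and so everywhere. In particular $\tau$ determines the $N_i$, and the equivalence is proved.

\smallskip
\emph{The Galois action.} For $g\in G_R$, the two maps $g\iota$ and $\iota$ come from morphisms of log prisms. They define $\iota_g:B\to\bar R^\flat$ with $\iota_gp_1=g\iota$ and $\iota_gp_2=\iota$. By construction $T(\fM)=\Hom_{A,\phi}(\fM,\bar R^\flat[1/u])$, and $g$ sends $h$ to $(\iota_g\otimes(g\circ h))\circ\eps$.

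The set $h(\fM)$ is bounded and stable under $p$-th powers, so it lies in the ring $\bar R^\flat$ of power-bounded elements. Lemma \ref{lem:approx} now gives a bijection $T(\fM)\simeq\Tst(M)$. Since $\iota_g(\ell_i)=\lambda_i(g)$, formula \eqref{eq:tau} turns the action of $g$ into \eqref{eq:Tst}.
\end{proof}

\section{Locally free objects: the exact range}\label{sec:free}

We return to arbitrary $X$, $p$ and $r$, and ask when $\Refl^r(X)$ can be replaced by $\CM^r(X)$ in Theorem \ref{th:main}.

\subsection{A length count}

\begin{lemma}\label{lem:length}
Let $Q\neq0$ be a finitely generated $\fS$-module killed by a power of $(p,u)$. Assume that multiplication by $E^r$ on $\phi^*Q$ factors through $Q$. Let $\fp\subset A$ be a minimal prime of the support of $Q$, let $\nu$ be its height, and let $b$ be the number of branches through it. Then either $er\geq p$, or $er=p-1$ and $b=\nu$.
\end{lemma}

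\begin{proof}
Localize at $\fp$, which commutes with $\phi^*$. Then $Q$ has finite length $l>0$. By flatness, $\phi^*Q$ has a filtration with $l$ graded pieces, all isomorphic to $D=A_\fp/\fp^{[p]}$. So $E^r\phi^*Q$ has length at least $l\cdot\operatorname{length}(u^{er}D)$. By assumption it has length at most $l$. Hence $\operatorname{length}(u^{er}D)\leq1$.

Choose a regular system of parameters $t_1,\dots,t_\nu$ such that $u$ is a unit times $t_1\cdots t_b$. Then $D=A_\fp/(t_1^p,\dots,t_\nu^p)$. If $er<p$, the ideal $u^{er}D$ has length $(p-er)^bp^{\nu-b}$. As $b\geq1$, this forces $er=p-1$ and $b=\nu$.
\end{proof}

\begin{prop}\label{prop:CM}
If \eqref{star} holds, then $\Refl^r(X)=\CM^r(X)$. If $er<p-1$, then every object of $\Mod^r(X)$ is maximal and Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $\fM$ be reflexive and killed by $p^n$. Suppose that $Q=\Ext^j_\fS(\fM,\fS)$ is non-zero for some $j\geq2$. It is killed by a power of $(p,u)$, since $\fM[1/u]$ has projective dimension at most $1$. Multiplication by $E^r$ on $\phi^*\fM$ factors through $\fM$, and $\phi^*Q=\Ext^j_\fS(\phi^*\fM,\fS)$. So Lemma \ref{lem:length} applies to $Q$.

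Being a dual, $\fM$ is the kernel of a map between finite free $\fS/p^n$-modules. Its depth at a prime of $A$ of height $\nu$ is thus at least $\min(2,\nu)$. By Auslander--Buchsbaum, $Q$ vanishes there if $\nu\leq2$. So the prime in the lemma has $\nu\geq3$, and $d\geq2$. Moreover, either $er\geq p$, or $er=p-1$ and $b=\nu\geq3$. This contradicts \eqref{star}.

If $er<p-1$, the lemma shows that $\Max(\fM)/\fM=0$ for every object $\fM$. Maximal objects are reflexive, which finishes the proof.
\end{proof}

\subsection{Two counterexamples}

In each example we produce two free lattices whose sum is the greatest lattice and is not locally free. No locally free lattice then contains both. To identify the greatest lattice, we use the fact that an element of a lattice has a bounded $\phi$-orbit: the coordinates of its iterates have valuations bounded below.

\subsubsection*{At a smooth point}

The first example starts from a family of lattices modelled on Moret-Bailly's pencil of isogenies \cite{MB}. That family has a free greatest member. We add an extension which cuts it down.

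\begin{prop}\label{prop:ex1}
Assume $d\geq2$ and $er\geq p$. On a suitable chart \'etale over $X$, some \'etale crystal killed by $p$ has two free lattices whose sum is maximal and not locally free.
\end{prop}

\begin{proof}
Choose a connected smooth chart, so that $A_0=A/u$ is a domain. After shrinking it, choose $t_1,t_2\in A$ whose images in $A_0$ have a common zero and are part of a system of \'etale coordinates. Put $(f_1,f_2,f_3)=(t_1,t_2,t_1t_2)$ and
\[
Q_{\max}=\Big\{a\in A_0^3:\sum a_if_i=0\Big\}.
\]
As $t_1,t_2$ is a regular sequence, $Q_{\max}=Q_1+Q_2$, where $Q_1=A_0(t_2,0,-1)$ and $Q_2=A_0(0,t_1,-1)$. The $f_i$ are linearly independent over $A_0^p$. So $Q_{\max}$ contains no non-zero vector of $p$-th powers.

\smallskip
\emph{The $\phi$-module.} Put $q=p^2-1$ and $L=A[s]/(s^q-u)$, with $\phi$ the $p$-th power map. Since $q$ is prime to $p$, the $A$-span of $\phi(L)$ contains $u^{p-1}L$. Define
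\[
\cM=L[1/u]\oplus\bigoplus_{i=1}^3\big(A[1/u]v_i\oplus A[1/u]w_i\big),\qquad
\phi(v_i)=w_i+f_i^ps^{-1},\quad\phi(w_i)=u^pv_i .
\]
The linearized Frobenius is bijective.

\smallskip
\emph{The stratification.} Let $\eta\in1+\xi J$ be the $q$-th root of $u'/u$. On $L$, let $\eps$ be the ring map that extends $p_2$ and sends $s$ to $\eta s$. Put $J_L=J\otimes_AL$. We look for
\[
\eps(v_i)=\eta^pv_i+\gamma_i,\qquad\eps(w_i)=\eta^{p^2}w_i+\beta_i,
\]
with $\beta_i,\gamma_i\in J_L[1/u]$. Commutation with $\phi$ amounts to
\[
\gamma_i=(u')^{-p}\beta_i^p,\qquad
\beta_i=\gamma_i^p+\big(\eta^{p^2}f_i^p-\eta^{-1}(f_i')^p\big)s^{-1}.
\]
By \eqref{eq:J}, the last term lies in $s^{q-1}J_L$, and $\phi(J_L)\subset s^qJ_L$. Let $j\geq0$ and $\beta\in s^{q-1+j}J_L$. Then $\gamma=(u')^{-p}\beta^p$ lies in $s^{q-p+pj}J_L\subset s^jJ_L$, and so $\gamma^p\in s^{q+j}J_L$. The additive map $\beta\mapsto\gamma^p$ is therefore a contraction of the complete module $s^{q-1}J_L$.

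Hence the system has a unique solution with $\beta_i\in s^{q-1}J_L$, and this solution has $\gamma_i\in J_L$. The resulting $\eps$ is the identity along the diagonal. The two sides of the cocycle identity are $\phi$-equivariant maps of the same shape over $\fS^{(2)}/p$, with the same bound on the $\beta_i$. They agree by the same uniqueness. So $\cM$ is an \'etale crystal.

\smallskip
\emph{The lattices.} For a submodule $Q\subset Q_{\max}$, put
\[
\fM_Q=L\oplus\bigoplus_iAw_i\oplus\Big\{\sum a_iv_i:\ a\in A^3,\ a\bmod u\in Q\Big\}.
\]
This module is stable under $\eps$, because $a_i'\eta^p\equiv a_i\pmod u$ and $\beta_i,\gamma_i\in J_L$. It is stable under $\phi$, because
\[
\phi\Big(\sum a_iv_i\Big)=\sum a_i^pw_i+\Big(\sum a_if_i\Big)^ps^{-1}
\]
and $u$ divides $\sum a_if_i$. The module $\phi^*\fM_Q$ contains $u^{p-1}L$, the elements $u^pv_i=\phi(w_i)$, and the elements $u^pw_i=\phi(uv_i)-u^{p-1}f_i^ps^{q-1}$. So it contains $u^p\fM_Q$. As $er\geq p$, $\fM_Q$ is a lattice.

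The lattices $\fM_{Q_1}$ and $\fM_{Q_2}$ are free, and their sum is $\fM_{Q_{\max}}$. This sum is not projective, since $A_0^3/Q_{\max}\simeq(t_1,t_2)A_0$ has projective dimension $2$ over $A$.

\smallskip
\emph{Maximality.} Let $m\in\cM$ have a bounded orbit. Write $\phi^j(m)=\mu_j+\sum_i(a_{j,i}v_i+b_{j,i}w_i)$, with $\mu_j\in L[1/u]$. Then
\[
a_{j+1,i}=(ub_{j,i})^p,\qquad b_{j+1,i}=a_{j,i}^p,\qquad
\mu_{j+1}=\mu_j^p+\Big(\sum_ia_{j,i}f_i\Big)^ps^{-1}.
\]
Since $a_{j+2,i}=u^pa_{j,i}^{p^2}$, a pole of $a_{j,i}$ along $u=0$ would grow without bound. So all $a_{j,i}$ lie in $A$, and hence so do all $ub_{j,i}$.

The last term in the formula for $\mu_{j+1}$ thus has at most a simple pole along $s=0$. A pole of $\mu_j$ would have its order multiplied by $p$ at each step. So all $\mu_j$ lie in $L$. This forces $u\mid\sum_ia_{j,i}f_i$ for every $j$.

For $j=0$, this says that $(a_{0,i})\bmod u\in Q_{\max}$. For $j=1$, it says that $((ub_{0,i})^p)\bmod u\in Q_{\max}$. This vector of $p$-th powers must vanish, so $b_{0,i}\in A$. Thus $m\in\fM_{Q_{\max}}$.
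\end{proof}

\subsubsection*{At a triple point}

The second example uses the divisibility of $u^{er}$ by $(x_ix_j)^{p-1}$. The same divisibility underlies the Raynaud--Gabber example discussed in \cite{VZ}.

\begin{prop}\label{prop:ex2}
The conclusion of Proposition \ref{prop:ex1} also holds if $er\geq p-1$ and $X$ has a triple point.
\end{prop}

\begin{proof}
Choose a connected chart on which $x_0,x_1,x_2$ have a common zero. On the free $A[1/u]$-module with basis $1,y_0,y_1,y_2$, set
\[
\phi(1)=1,\quad\phi(y_i)=y_i+x_i^{-1},\qquad\eps(1)=1,\quad\eps(y_i)=y_i+\beta_i .
\]
The map $\eps$ commutes with $\phi$ if and only if $\beta_i^p-\beta_i=(\xi/x_i)Z_i$. The right side lies in $J$, so by \eqref{eq:J} there is a unique solution $\beta_i\in J$. Uniqueness over $\fS^{(2)}/p$ gives the cocycle condition. Let $\cM$ be the \'etale subcrystal of elements $\mu+\sum a_iy_i$ with $\sum a_i=0$.

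The elements $z_{ij}=x_ix_j(y_i-y_j)$ of $\cM$ satisfy
\[
\phi(z_{ij})=(x_ix_j)^{p-1}(z_{ij}+x_j-x_i),\qquad\eps(z_{ij})\in Bz_{ij}+B .
\]
Hence $A\oplus Az_{01}\oplus Az_{02}$ and $A\oplus Az_{01}\oplus Az_{12}$ are free lattices in $\cM$. By exactness of the Koszul complex, their sum is
\[
\fM=A\oplus\Big\{\sum a_iy_i:\ a_i\in x_iA,\ \sum a_i=0\Big\}.
\]
The second summand is a second syzygy of $A/(x_0,x_1,x_2)$, so it is not projective.

Let $m=\mu_0+\sum a_iy_i\in\cM$ have a bounded orbit. Then
\[
\phi^j(m)=\mu_j+\sum a_i^{p^j}y_i,\qquad\mu_{j+1}=\mu_j^p+\sum a_i^{p^{j+1}}x_i^{-1}.
\]
Consider the valuations of the normal domain $A$ along the components of $u=0$. They show first that $a_i\in A$. The last sum then has at most simple poles, so all $\mu_j$ lie in $A$, as in the previous proof. Therefore $\sum a_i^px_i^{-1}\in A$. The divisors of the $x_i$ are reduced and have no common component, so $a_i\in x_iA$. Thus $m\in\fM$, and $\fM$ is maximal.
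\end{proof}

\subsection{The criterion}

\begin{theo}\label{th:range}
The following conditions are equivalent.
\begin{enumerate}
\item Condition \eqref{star} holds: $d\leq1$, or $er<p-1$, or $er=p-1$ and $X$ has no triple point.
\item For every $X'$ \'etale over $X$, the functor $T$ on $\CM^r(X')$ is an additive autodual pylonet, its maximal objects form an abelian category, and $T$ is exact and fully faithful on them.
\item For every $X'$ \'etale over $X$, each $\F_p$-local system on $X'_\eta$ that has a locally free model has a greatest locally free model.
\item For every $X'$ \'etale over $X$, all objects of $\Max^r(X')$ are Cohen--Macaulay.
\end{enumerate}
\end{theo}

\begin{proof}
Condition \eqref{star} passes from $X$ to $X'$. So (1) implies (2) and (4), by Proposition \ref{prop:CM} and Theorem \ref{th:main}. Condition (2) implies (3), because the non-empty fibres of a pylonet have final objects.

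If (1) fails, then $d\geq2$, and either $er\geq p$, or $er=p-1$ and there is a triple point. Proposition \ref{prop:ex1} or Proposition \ref{prop:ex2} then contradicts both (3) and (4).
\end{proof}

\noindent\emph{Remark.} The counterexamples are killed by $p$. By Theorem \ref{th:breuil}, for $r\leq p-2$ condition \eqref{star} is therefore also the exact range for locally free Breuil modules over $\tilde S$. For instance, the locally free statement fails on smooth surfaces as soon as $r=1$ and $e\geq p$.

\section{Complements}

\subsection{The essential image is determined generically}

The following is a torsion analogue of the purity theorem of \cite{DLMS}. It is also proved by an intersection argument.

\begin{prop}
Let $f:X'\to X$ be \'etale with dense image, and let $\LL\in\Loc(X_\eta)$. Then $\LL$ comes from $\Max^r(X)$ if and only if $f^*\LL$ comes from $\Max^r(X')$.
\end{prop}

\begin{proof}
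Lattices pull back to lattices, by flatness. For the converse, note that $f$ is finite and surjective over a dense affine open subset of $X$. Over each connected component of that subset it is dominated by a Galois covering. So it suffices to treat Galois coverings and dense affine open immersions. We use the pulled-back atlas on $X'$, with prism $\fS'$. Let $\cM$ and $\cM'=\fS'\otimes\cM$ be the \'etale crystals of $\LL$ and $f^*\LL$, and let $\fM'$ be the greatest lattice in $\cM'$.

For a Galois covering, $\fM'$ is stable under the Galois group. It descends to a submodule of $\cM$, which is a lattice by faithful flatness.

For a dense open immersion, the map $\fS/(p,u)\to\fS'/(p,u)$ is injective, since the special fibre is reduced. Hence $(\fS/p^n)[1/u]\cap(\fS'/p^n)=\fS/p^n$ inside $(\fS'/p^n)[1/u]$. Being a dual, $\cM$ embeds in a finite free $(\fS/p^n)[1/u]$-module for some $n$. It follows that $\cM\subset\cM'$, and that $\fM=\cM\cap\fM'$ is finitely generated, with $\fM[1/u]=\cM$.

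Pull back the injection $\cM/\fM\to\cM'/\fM'$ of $(p,u)$-power torsion modules along one of the flat maps $\psi=\phi,p_1,p_2$. The preimage of the open subset $\Spf\fS'$ is $\Spf\fS'$ in the first case, and $\Spf\fS'^{(1)}$ in the other two. So $\psi^*\fM$ is the preimage in $\psi^*\cM$ of the corresponding pull-back of $\fM'$. The lattice conditions for $\fM$ thus follow from those for $\fM'$.
\end{proof}

\subsection{Coefficients and descent data}

Let $\Lambda$ be a commutative $\Z_p$-algebra. Let $\Gamma$ be a finite group acting on the log formal scheme $X$, not necessarily $\OO_K$-linearly. Since our categories are intrinsic to the absolute site, we may consider $\Gamma$-equivariant objects with a commuting action of $\Lambda$.

\begin{cor}
Theorem \ref{th:main} holds for $\Gamma$-equivariant objects with $\Lambda$-action, the target being the category of $\Gamma$-equivariant local systems with $\Lambda$-action.
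\end{cor}

\begin{proof}
Sums, images, intersections and duals of stable lattices are stable. The greatest lattice is stable under $\Lambda$ by full faithfulness, and under $\Gamma$ by uniqueness. So the proof of Theorem \ref{th:main} applies unchanged.
\end{proof}

For a finite Galois extension $K'/K$, take $X=\Spf\OO_{K'}$, viewed over $\OO_{K'}$, and $\Gamma=\mathrm{Gal}(K'/K)$. This gives the theorem with possibly wild descent data, understood as equivariant structures on crystals. Such a statement was expected in \cite[\S4.2]{Ca}, where the tame case is proved.

\medskip
\noindent\emph{Remark.} Two questions about essential images are not settled here. For $d>0$, we have not shown that every local system coming from $\Max^r(X)$ is locally a quotient of two lattices in a semi-stable local system with weights in $[0,r]$. When \eqref{star} fails, we have not decided whether the local systems admitting a locally free model are stable under subquotients.

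\end{document}
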